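# Proca Stars with Dark Photons and a Dynamical Higgs Field: Existence Beyond the Frozen-Higgs Maximal Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the Scalar Field Dark Matter (SFDM) breaks a dark $U(1)$ symmetry, the Dark Photon (DP) acquires a mass $\mu$ and can form Proca stars. With the Higgs mode frozen, the spherical stars have a maximal mass of $1.058\,M_{Pl}^2/\mu$. We keep the Higgs mode dynamical and prove that the full Einstein equations, with kinetic mixing, have smooth, static, axially symmetric stars in which the symmetry is almost restored. Their masses reach a fixed multiple of $\sqrt\lambda\,M_{Pl}^3/m^2$, where $m$ and $\lambda$ are the mass and self-coupling of the SFDM. This exceeds the frozen-Higgs value by a factor of order $qM_{Pl}/m$, where $q$ is the gauge charge, and the factor is unbounded. For large, weakly gravitating stars we obtain the mass law $M\simeq\mathcal C\,(m^4/2\lambda)^{1/4}N^{3/4}$, where $N$ is the particle number and $7.04<\mathcal C<7.75$. We also compute the energy of the Standard Model (SM) electromagnetic field that the stars carry.

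## I. Introduction

The SFDM model describes dark matter as a condensate of light spin-zero bosons [1]. In the extension proposed in [2], these bosons are charged under a dark $U(1)$ whose gauge field mixes with the SM photon. Compact objects made of the dark fields can then have electromagnetic as well as gravitational effects.

Self-gravitating condensates of a massive complex vector are known as Proca stars [3]. Hernández and Matos [4] let the SFDM give the DP its mass, froze the SFDM at its vacuum value, and solved the spherical equations numerically. They found an oscillating SM electric field and the maximal mass

$$M_{\rm frozen}=1.058\,\frac{M_{Pl}^2}{\mu},\qquad \mu=\frac{\sqrt2\,q\,m}{\sqrt\lambda}. \tag{1}$$

Freezing the scalar is not a consistent truncation, as noted by Herdeiro, Radu and dos Santos Costa Filho [5]. They computed spherical stars with a dynamical Higgs field and found none heavier than the free Proca stars. They later found rotating stars that do exceed their free counterparts [6]. Related stars have been computed in non-Abelian models [7], and the free Proca model has recently been shown to contain stars of magnetic type [8]. All of these constructions are numerical. We know of no published existence proof with a dynamical Higgs field, nor of a published demonstration that (1) can be exceeded by an arbitrarily large factor.

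In this work we prove both statements. The stars are magnetic, and the DP is confined to a region where the Higgs field nearly vanishes. We construct them for every size from a fixed multiple of the Compton lengths up to the size at which the compactness is a fixed positive number.

The confinement mechanism and the $N^{3/4}$ law are familiar from bag models and Friedberg–Lee–Sirlin solitons [9], and flat-space bags of massive gauge bosons were studied in [10]. A critical mass inversely proportional to the square root of the bag constant is known for quark stars and scalar soliton stars [11]. What is new here is a proof that vector stars reach this scale in general relativity, without spherical symmetry. Earlier axisymmetric existence proofs such as [12] perturb a known solution, and we follow them in recovering the constraint equations from the Bianchi identity. We have no nondegenerate solution to perturb. We use instead a self-consistent-field iteration, in the spirit of [13], with estimates that are uniform in the thickness of the bag wall.

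Section II presents the model and Section III the equations of the stars. In Section IV we solve for the metric, and in Section V for the matter fields. Section VI treats regularity and the mass. Sections VII and VIII contain the main theorem and the electromagnetic observables.

## II. U(1)-SFDM Model

We use natural units, the signature $(-,+,+,+)$ and $G=M_{Pl}^{-2}$. Below the critical temperature the SFDM has the vacuum value $\Phi_0=m/\sqrt\lambda$, and we treat the effective mass $m$ as a constant. Let $\rho$ be the Higgs mode and $\chi=1+\rho/\Phi_0$. The Lagrangian of Section IV of [4], before $\rho$ is discarded, is

$$\mathcal L=-\tfrac14F_{\mu\nu}\bar F^{\mu\nu}-\tfrac14B_{\mu\nu}\bar B^{\mu\nu}-\tfrac{\delta^2}{2}\mathrm{Re}(F_{\mu\nu}B^{\mu\nu})-\Phi_0^2(\nabla\chi)^2-\tfrac{\mu^2}{2}\chi^2B_\mu\bar B^\mu-U_0(1-\chi^2)^2. \tag{2}$$

Here $U_0=m^4/2\lambda$ and $\delta^4<1$. As in [4], the SM potential $A_\mu$ and the DP potential $B_\mu$ are complex, and the physical SM field is $\mathrm{Re}\,A_\mu$. We couple (2) minimally to gravity.

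The mixing can be removed in the usual way [14]. The first three terms of (2) equal

$$-\tfrac14|F_{\mu\nu}+\delta^2\bar B_{\mu\nu}|^2-\tfrac14(1-\delta^4)|B_{\mu\nu}|^2,$$

so $A_\mu=-\delta^2\bar B_\mu$ is a consistent truncation. We choose a length $R$, measure the coordinates in units of $R$, and write $B_\mu=R\sqrt{2U_0/(1-\delta^4)}\;b_\mu$. The action becomes

$$S=U_0R^4\!\int\!\sqrt{-g}\left[\frac{\mathcal R}{2\gamma}-\tfrac12b_{\mu\nu}\bar b^{\mu\nu}-\kappa^2\chi^2b_\mu\bar b^\mu-\epsilon^2(\nabla\chi)^2-(1-\chi^2)^2\right]d^4x,$$

where $\mathcal R$ is the scalar curvature and

$$\kappa=\frac{\mu R}{\sqrt{1-\delta^4}},\qquad \epsilon=\frac{\sqrt2}{mR},\qquad \gamma=8\pi GU_0R^2 .$$

We assume $\kappa\ge1$ and $\epsilon\le1$. Unless stated otherwise, $c$ and $C$ denote positive constants independent of all the parameters.

## III. Magnetic Proca Stars

In cylindrical coordinates $(s,z,\varphi)$ we take

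$$dS^2=-e^{2\nu}dt^2+e^{2k-2\nu}(ds^2+dz^2)+W^2e^{-2\nu}s^2d\varphi^2,\qquad b=e^{-i\omega t}\,s\,a\,d\varphi, \tag{3}$$

where $\nu,W,k,a,\chi$ are real functions of $(s,z)$. This is the magnetic ansatz of [8]. From now on, vector operations, norms and unmarked integrals are those of flat $\mathbb R^3$. We write $r=|x|$, $\mathbf a=a\,\mathbf e_\varphi$ and $\Delta_d=\partial_s^2+\frac{d-2}{s}\partial_s+\partial_z^2$.

We introduce a momentum $p$, with $\mathbf p=p\,\mathbf e_\varphi$, and define

$$(v_1,\dots,v_5)=\left(\operatorname{curl}\mathbf a,\;p,\;\kappa\chi a,\;\epsilon\nabla\chi,\;1-\chi^2\right),\qquad \tau_i=|v_i|^2,$$

$$(c_1,\dots,c_5)=\left(\frac{e^{2\nu}}{W},\;We^{2\nu-2k},\;\frac{e^{2k}}{W},\;W,\;We^{2k-2\nu}\right),\qquad \ell=\sum_ic_i\tau_i .$$

Subscripts on $\ell$ denote partial derivatives at fixed $\tau$, and $|\tau|=\sum_i|\tau_i|$. The matter equations are

$$\operatorname{curl}(c_1\operatorname{curl}\mathbf a)+c_3\kappa^2\chi^2\mathbf a=\omega\mathbf p,\qquad c_2p=\omega a, \tag{4}$$

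$$-\epsilon^2\operatorname{div}(W\nabla\chi)+c_3\kappa^2a^2\chi=2c_5\chi(1-\chi^2). \tag{5}$$

The Noether charge, or particle number, is $N=U_0R^4n$ with $n=2\int pa$.

Let $\sigma=k-\nu$. The quantities $e_i=c_i\tau_i/(We^{2\sigma})$ are the magnetic, electric, mass, gradient and potential energy densities. They give

$$-T^t{}_t=\sum_ie_i,\qquad T^s{}_s+T^z{}_z=2(e_2-e_3-e_5),\qquad T^\varphi{}_\varphi=e_1-e_2+e_3-e_4-e_5 .$$

The curvature of (3) satisfies

$$R^t{}_t=-\frac{\operatorname{div}(W\nabla\nu)}{We^{2\sigma}},\qquad G^s{}_s+G^z{}_z=\frac{\Delta_4W}{We^{2\sigma}},\qquad G^\varphi{}_\varphi=\frac{\Delta_2k+|\nabla\nu|^2}{e^{2\sigma}} .$$

Three of the equations $G_{\mu\nu}=\gamma T_{\mu\nu}$ are therefore

$$\operatorname{div}(W\nabla\nu)=\tfrac\gamma2\ell_\nu,\qquad -\Delta_4W=\gamma\ell_k,\qquad -\Delta_2k=|\nabla\nu|^2+\gamma\ell_W . \tag{6}$$

We impose $k=\log W$ on the axis, which excludes a conical singularity.

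Only the trace-free part of the $(s,z)$ block remains, since the other off-diagonal components vanish identically. With $\zeta=s+iz$ and $w=sW$, it reads

$$\Theta:=-w\,(G_{\zeta\zeta}-\gamma T_{\zeta\zeta})=w_{\zeta\zeta}-2k_\zeta w_\zeta+2w\nu_\zeta^2+\gamma wT_{\zeta\zeta}=0. \tag{7}$$

We first solve (4)–(6) and then show that (7) follows.

## IV. Gravitational Field

A thin wall has large gradients, so we measure sources by their Newtonian potential. This is the Kato norm of potential theory [15]. For $j=1,2$ let

$$I_jf(y)=\int\frac{f(x)\,d^3x}{|x-y|^{3-j}},\qquad \|f\|_*=\sup I_2|f| .$$

Let $d_\pm^2=(s\pm s')^2+(z-z')^2$. The Green operators of $-\Delta_2$, $-\Delta_3$ and $-\Delta_4$ are

$$\mathcal G_2f=\frac1{2\pi}\iint_{s'>0}\log\frac{d_+}{d_-}\,f\,ds'dz',\qquad \mathcal G_3f=\frac{I_2f}{4\pi},\qquad \mathcal G_4f=\frac{\mathcal G_2(sf)}{s},$$

where $\mathcal G_2$ has Dirichlet data on the axis. Let $\mathcal P$ denote harmonic extension of values on the axis, with Poisson kernel $\mathcal K(s,z)=s/[\pi(s^2+z^2)]$. On the axis,

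$$\mathcal G_4f(0,z)=\iint\mathcal K(s',z-z')\,s'f\,ds'dz' . \tag{8}$$

**Lemma 1.** *For $f,g\ge0$:*

1. *$I_1I_1f=\pi^3I_2f$, and $\int I_1f\,I_1g=\pi^3\int gI_2f\le\pi^3\|f\|_*\|g\|_1$.*
2. *$I_2(fI_2g)\le2\|f\|_*I_2g$, and $I_2(I_1f\,I_1g)\le48\pi\|f\|_*I_2g$.*
3. *$\|(I_1f)^2\|_4\le C\|f\|_*\|f\|_4$.*
4. *$\int fg\,I_2(fg)\le\|f\|_2^2\,\|g^2\|_*$.*
5. *If $f$ is axisymmetric, then $\mathcal G_2f$, $\mathcal G_4f$ and $\mathcal P[\mathcal G_4f]$ are at most $CI_2f$, and $|\nabla\mathcal G_3f|+|\nabla\mathcal G_4f|\le CI_1f$.*

*Proof.* Item 1 is the composition formula for Riesz potentials. Item 4 is the Cauchy–Schwarz inequality applied to $f(x)g(y)$ and $f(y)g(x)$.

For item 3, splitting the integral at radius $t$ gives $I_1f\le Ct\,\mathsf Mf+\|f\|_*/t$, where $\mathsf M$ is the maximal function [16]. We optimize in $t$ and use that $\mathsf M$ is bounded on $L^4$.

The first part of item 2 follows from $|x'-y|\le|x-y|+|x-x'|$. For the second part, let $d=|x'-x''|$. Where $|x-x'|\le|x-x''|$ we have $|x-x''|\ge\max(|x-x'|,d/2)$. Newton's theorem for densities radial about $x'$, and symmetry, give

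$$\int\frac{d^3x}{|x-y||x-x'|^2|x-x''|^2}\le\frac{16\pi}{d}\left(\frac1{|x'-y|}+\frac1{|x''-y|}\right).$$

Hence $I_2(I_1f\,I_1g)\le16\pi[I_2(fI_2g)+I_2(gI_2f)]$, which gives the claim.

For item 5, let $\varphi$ be the azimuthal angle between $x$ and $x'$. Both $s\sin\varphi$ and $s'\sin\varphi$ are at most $|x-x'|$, so

$$\log\frac{d_+}{d_-}=\int_0^\pi\frac{ss'\sin\varphi}{|x-x'|^2}\,d\varphi\le\min(s,s')\int_0^\pi\frac{d\varphi}{|x-x'|}.$$

This shows that $\mathcal G_2f$ and $\mathcal G_4f$ are at most $\mathcal G_3f$. By (8) and the semigroup property, $\mathcal P\mathcal G_4$ has kernel $s'\mathcal K(s+s',z-z')\le s'/(\pi d_+)$, while the kernel of $I_2$ is at least $2\pi s'/d_+$.

The bound for $\nabla\mathcal G_3$ is immediate. Finally, $\mathcal G_4$ is the Newtonian potential in $\mathbb R^4$. Integration over the angles bounds the kernel of its gradient by

$$\frac{Cs'^2}{d_-d_+(d_-+d_+)}\le \frac{Cs'}{d_-d_+},$$

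and the kernel of $I_1$ is $2\pi s'/(d_-d_+)$. ∎

Let $Y$ be the Banach space of axisymmetric functions with norm $\|\cdot\|_*+\|\cdot\|_1$. For $f=(f_1,f_2,f_3)\in Y^3$ with $\|f\|_*$ small, we define

$$\nu=\mathcal G_3f_1,\qquad W=1+\mathcal G_4f_2,\qquad k=\mathcal G_2f_3+\mathcal P[\log W]. \tag{9}$$

By Lemma 1,

$$|c_i-1|+I_1\big(|\nabla c_1|+|\nabla W|\big)\le C\|f\|_*,\qquad \big\||\nabla c_1|^2\big\|_*\le C\|f\|_*^2. \tag{10}$$

**Lemma 2.** *Suppose that $\gamma K$ is below an absolute constant. For every $\tau\in Y^5$ with $\|\tau\|_*\le K$, the equations (6) have a solution $h[\tau]=(\nu,W,k)$ of the form (9), with*

$$\|f\|_*\le C\gamma K,\qquad \|f\|_1\le C\gamma\|\tau\|_1,\qquad |h[\tau']-h[\tau]|\le C\gamma\,I_2|\tau'-\tau|. \tag{11}$$

*If $\tau\in L^4$, then $f\in L^4$. There is a $C^1$ functional $J$ such that $J(0)=0$ and*

$$dJ=\sum_i\int c_i(h[\tau])\,d\tau_i. \tag{12}$$

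*Proof.* The equations (6) are equivalent to $f=\mathcal F(f,\tau)$, where

$$\mathcal F=\left(\frac{\nabla W\cdot\nabla\nu-\gamma\ell_\nu/2}{W},\;\gamma\ell_k,\;|\nabla\nu|^2+\gamma\ell_W\right).$$

By Lemma 1, $\mathcal F$ is a smooth map into $Y^3$. Consider two arguments with $\|f\|_*,\|f'\|_*\le\beta$, where $\beta$ is small, and $\|\tau\|_*,\|\tau'\|_*\le2K$. Let a hat denote the absolute value of a difference, and let $g=|f|+|f'|$. Then

$$\hat{\mathcal F}\le C\gamma\hat\tau+C\big(\gamma|\tau|+(I_1g)^2\big)I_2\hat f+C\,I_1g\,I_1\hat f .$$

Items 1 and 2 of Lemma 1 give

$$I_2\hat{\mathcal F}\le C\gamma I_2\hat\tau+C(\gamma K+\beta)I_2\hat f,\qquad \|\hat{\mathcal F}\|_1\le C\gamma\|\hat\tau\|_1+C(\gamma K+\beta)\|\hat f\|_1 .$$

Since $\mathcal F(0,0)=0$, the map $\mathcal F(\cdot,\tau)$ is a contraction of the set $\|f\|_*\le\beta$ when $\beta$ is a suitable multiple of $\gamma K$. The same inequalities yield (11). The implicit function theorem shows that $f$ is a $C^1$ function of $\tau$. If $\tau\in L^4$, item 3 gives $\|\mathcal F\|_4\le C\gamma\|\tau\|_4+\frac12\|f\|_4$, so the iterates and their limit are bounded in $L^4$.

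Let $J(\tau)$ be the value at the fixed point of

$$\int\ell+\frac1\gamma\left[\int\big(W|\nabla\nu|^2-f_2k\big)+2\pi\int_{s=0}(W\log W-W+1)\,dz\right].$$

Every term is finite and smooth in $(f,\tau)$, by Lemma 1 and (8). We show that the variation with respect to $f$, denoted by a dot, vanishes at the fixed point.

The terms in $\dot k$ cancel because $f_2=\gamma\ell_k$. The terms in $\dot\nu$ cancel by the first equation in (6). What remains is $\gamma^{-1}$ times

$$\int f_3\dot W+2\pi\int_{s=0}\dot W\log W\,dz-\int\dot f_2k .$$

By the symmetry of $\mathcal G_2$ and by (8), the first two integrals equal $\int\dot f_2\,\mathcal G_2f_3$ and $\int\dot f_2\,\mathcal P[\log W]$. Their sum is $\int\dot f_2k$. Only the explicit dependence on $\tau$ survives, and this gives (12). ∎

Now take $\tau_i=|v_i|^2$ and $\tau_i'=|v_i'|^2$, with $\|\tau\|_*,\|\tau'\|_*\le K$. Integrating (12) from $0$ to $\tau$ gives

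$$|J(\tau)-\|\tau\|_1|\le C\gamma K\|\tau\|_1. \tag{13}$$

We next integrate (12) from $\tau$ to $\tau'$. Using (11), the inequality $|\tau'-\tau|\le|v'-v||v'+v|$ and item 4 of Lemma 1, we obtain

$$J(\tau')-J(\tau)\le\sum_i\int c_i(h[\tau])(\tau_i'-\tau_i)+C\gamma K\|v'-v\|_2^2. \tag{14}$$

Thus the response of the metric costs only a small multiple of the squared energy distance, however thin the wall is.

## V. Dark Photon and Higgs Field

An axisymmetric state $u=(a,p,\chi)$ is called *admissible* if

$$\mathbf a\in H^1,\quad p\in L^2\cap L^\infty,\quad 1-\chi\in H^1,\quad a,p\ge0,\quad 0\le\chi\le1,\quad 2\int pa=1 .$$

For azimuthal fields, $|\operatorname{curl}\mathbf a|=|\nabla(sa)|/s$ and $\|\tau_1\|_1=\int(|\nabla a|^2+a^2/s^2)$. The Hölder and Sobolev inequalities give

$$|\{\chi<\tfrac12\}|\le2\|\tau_5\|_1,\qquad \|a\|_2^2\le C\|\tau_5\|_1^{2/3}\|\tau_1\|_1+4\kappa^{-2}\|\tau_3\|_1. \tag{15}$$

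Fix a metric of the form (9). Set $H(u)=\int\ell$, $Q(a)=\int(c_1\tau_1+c_3\tau_3)$ and $P(p)=\int c_2p^2$. A *cycle* $u\mapsto u'$ consists of four steps.

1. Replace $(a,p)$ by $(\theta a,\tilde p)$, where $\tilde p=p/\theta$ and $\theta^4=P/Q$.
2. Let $a'$ minimize $Q$ subject to $2\int\tilde pa'=1$.
3. Let $p'$ minimize $P$ subject to $2\int p'a'=1$.
4. Let $\chi'$ minimize $H(a',p',\chi')+3\int c_5(\chi'-\chi)^2$.

The last three problems are strictly convex and coercive. In step 2 this follows from (15). In step 4 it follows because $(1-x^2)^2+3x^2$ has second derivative at least $2$. Taking absolute values and truncating shows that $a'\ge0$ and $0\le\chi'\le1$. The minimizers satisfy

$$\operatorname{curl}(c_1\operatorname{curl}\mathbf a')+c_3\kappa^2\chi^2\mathbf a'=\omega'\tilde{\mathbf p},\qquad c_2p'=\omega''a', \tag{16}$$

$$-\epsilon^2\operatorname{div}(W\nabla\chi')+c_3\kappa^2a'^2\chi'=c_5\big[2\chi'(1-\chi'^2)-3(\chi'-\chi)\big], \tag{17}$$

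with $\omega'=2Q(a')$ and $\omega''=2P(p')$. By symmetry, these equations also hold against test fields that are not axisymmetric.

**Lemma 3.** *Given $E$, there is a number $K$, depending only on $E$, with the following property. Let $\|f\|_*$ be below an absolute constant, and let $u$ be admissible with $\|\tau\|_1\le E$. Then $u'$ is admissible, $\|a'\|_\infty\le K$, $\|\tau'\|_*\le K$, and*

$$D:=H(u)-H(u')\ge c\left(\|v'-v\|_2^2+\|p'-\tilde p\|_2^2+\|\chi'-\chi\|_2^2+|\omega'-\omega''|\right). \tag{18}$$

*Proof.* By (10) we may assume $\frac12\le c_i\le2$.

*Decrease of the energy.* Step 1 lowers $H$ by $(\sqrt P-\sqrt Q)^2$. This is at least

$$(P^{1/4}-Q^{1/4})^2(\sqrt P+\sqrt Q)=(\theta-1)^2Q+(\theta^{-1}-1)^2P .$$

Steps 2 and 3 lower $H$ by exactly $Q(a'-\theta a)$ and $P(p'-\tilde p)$. By strong convexity, step 4 lowers it by at least

$$\int\big[W\epsilon^2|\nabla(\chi'-\chi)|^2+(c_3\kappa^2a'^2+c_5)(\chi'-\chi)^2\big].$$

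Each step thus pays for the square of the change that it makes in $v$. Moreover $Q=P$ after step 1, so $|\omega'-\omega''|\le2D$. This proves (18). We also obtain $\|\tau'\|_1,\ \|\tilde p\|_2^2,\ \omega',\ \omega''\le4E$.

*Boundedness of $a'$.* We use Meyers' argument [17]. Write (16) as $\operatorname{curl}(c_1\mathbf B)=\mathbf F$, with $\mathbf B=\operatorname{curl}\mathbf a'$ and $\mathbf F\in L^2\cap L^6$. Then

$$\mathbf B=\mathbb P\big((1-c_1)\mathbf B\big)+\operatorname{curl}(-\Delta)^{-1}\mathbf F,$$

where the Leray projector $\mathbb P$ is bounded on $L^2$ and $L^8$. The last term is in $L^2$ by this identity, and in $L^8$ because $\mathbf F\in L^{24/11}$. Since $1-c_1$ is small, the Neumann series converges in both spaces. Hence $\nabla\mathbf a'\in L^8$, so $\mathbf a'$ is bounded and continuous, and $u'$ is admissible.

*Uniform estimate for $a'$.* In this paragraph we write $a$ for $a'$. After an integration by parts in $s$, (16) becomes

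$$\int\Big[c_1\Big(\nabla a\cdot\nabla\xi+\frac{a\xi}{s^2}\Big)-\frac{\partial_sc_1}{s}a\xi+c_3\kappa^2\chi^2a\xi\Big]=\omega'\int\tilde p\,\xi .$$

We take $\xi=a\Gamma$, where $\Gamma=(|x-y|^2+t^2)^{-1/2}$, and let $A=\|a\|_\infty$. By (10),

$$\int c_1a\nabla a\cdot\nabla\Gamma\ge\frac14\int a^2(-\Delta\Gamma)-C\|f\|_*A^2,$$

$$\left|\int\frac{\partial_sc_1}{s}a^2\Gamma\right|\le\frac12\int c_1\frac{a^2}{s^2}\Gamma+C\|f\|_*^2A^2 .$$

Splitting at $|x-y|=1$ gives $\int\tilde pa\Gamma\le C\|\tilde p\|_2A+\frac12$. Letting $t\to0$, we find

$$a(y)^2+I_2\big(|\nabla a|^2+a^2/s^2\big)(y)\le C_E(1+A)+C\|f\|_*A^2 .$$

We take the supremum over $y$ and absorb the last term. This bounds $A$ and $\|\tau_1'\|_*$ in terms of $E$. The densities $\tau_2'$ and $\tau_5'$ are then bounded in $L^1\cap L^\infty$, and hence in $\|\cdot\|_*$.

*Uniform estimate for $\chi'$.* Let $\eta\ge0$ be a cutoff equal to $1$ for $|x-y|\le1$ and to $0$ for $|x-y|\ge2$. The right side of (17) is bounded by an absolute constant. Testing (17) with $\chi'\eta\Gamma$ gives

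$$\int(W\tau_4'+c_3\tau_3')\,\eta\Gamma\le C+\frac{\epsilon^2}{2}\int\chi'^2\operatorname{div}\big(W\nabla(\eta\Gamma)\big)\le C+C\,I_1|\nabla W|(y)\le C .$$

Here we used $\Delta\Gamma\le0$, $\epsilon\le1$ and (10). The region $|x-y|\ge1$ contributes at most $\|\tau'\|_1$ to the potentials. This bounds $\|\tau_3'\|_*$ and $\|\tau_4'\|_*$. ∎

Let $E_0(\epsilon)$ be the infimum of $\|\tau\|_1$ over admissible states with $a\chi\equiv0$. It is finite, independent of $\kappa$ and nondecreasing in $\epsilon$. We fix $E=2E_0(1)+2$ and the corresponding $K$. Both are absolute constants.

**Proposition 4.** *There are absolute constants $\kappa_0,\gamma_0,L$ such that, for $\kappa\ge\kappa_0$, $\epsilon\le1$ and $\gamma\le\gamma_0$, the system (4)–(6) has a weak solution with metric $h[\tau]$ and*

$$\|\tau\|_1\le E,\quad \|\tau\|_*\le K,\quad 0\le a\le K,\quad 0\le\chi\le1,\quad c\le\omega\le C,\quad n\le1,\quad \int_{r<L}a^2\ge c .$$

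*Proof.* We start from an admissible state with $\|\tau\|_1\le E_0(\epsilon)+\epsilon$. One cycle in the flat metric produces a state $u_1$ that satisfies the same bound and has $\|\tau^{(1)}\|_*\le K$. We obtain $u_{j+1}$ from $u_j$ by a cycle in the metric $h_j=h[\tau^{(j)}]$.

For small $\gamma_0$, Lemma 3, (13) and (14) give inductively

$$\|\tau^{(j)}\|_*\le K,\qquad J(\tau^{(j+1)})\le J(\tau^{(j)})-\tfrac12D_j,\qquad \|\tau^{(j)}\|_1\le(1+C\gamma)(E_0(\epsilon)+\epsilon)\le E. \tag{19}$$

Since $J\ge0$ along the sequence, $D_j\to0$.

*The sequence does not spread out.* The constraint gives $\|a_j\|_2^2\ge1/(4E)$, and (15) gives $\|a_j\|_2\le C$. Hence $c\le\omega_j''\le C$. The region $\chi_j\ge\frac12$ contributes at most $4E/\kappa^2$ to $\|a_j\|_2^2$. For large $\kappa_0$, a fixed part of this norm therefore lies in a set of volume at most $2E$, and so $\int a_j^{10/3}\ge c$.

We now use the inequality, standard in concentration-compactness arguments [18],

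$$\int a^{10/3}\le C\|a\|_{H^1}^2\sup_{\mathsf Q}\|a\|_{L^2(\mathsf Q)}^{4/3},$$

where $\mathsf Q$ ranges over unit cubes. It yields a cube with $\int_{\mathsf Q}a_j^2\ge c$. This cube is at a bounded distance from the axis, since otherwise its disjoint rotated copies would contradict $\|a_j\|_2\le C$. We translate each cycle along the axis so that its output satisfies $\int_{r<L}a_{j+1}^2\ge c$.

*Passage to the limit.* The metric functions are bounded, and their Laplacians are locally bounded in $L^1$ away from the axis. Along a subsequence they therefore converge almost everywhere. We may also assume that $\mathbf a_{j+1}$ and $1-\chi_{j+1}$ converge weakly in $H^1$ and strongly in $L^2_{\rm loc}$, and that $\omega_j''\to\omega$. Then $p_{j+1}$ converges in $L^2_{\rm loc}$ by (16).

By (18), $\omega_j'$, $\tilde p_j$ and $\chi_j$ have the same limits as $\omega_j''$, $p_{j+1}$ and $\chi_{j+1}$. Thus (16) and (17) converge to (4) and (5).

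Testing (16) and (17) with a cutoff times $\mathbf a_{j+1}-\mathbf a$ and $\chi_{j+1}-\chi$ shows that $\operatorname{curl}\mathbf a_{j+1}$ and $\nabla\chi_{j+1}$ converge in $L^2_{\rm loc}$. Hence $\tau^{(j+1)}$ and $\tau^{(j)}$ converge to $\tau$ in $L^1_{\rm loc}$. They are bounded in $L^1$, so $I_2|\tau^{(j)}-\tau|\to0$ in $L^1_{\rm loc}$. Fatou's lemma gives the stated bounds, and (11) identifies the limiting metric as $h[\tau]$. ∎

## VI. Regularity and ADM Mass

Let $T_i=\int c_i\tau_i$.

**Proposition 5.** *For $\kappa_0$ large and $\gamma_0$ small, this solution is a smooth, asymptotically flat solution of all the field equations on $\mathbb R^4$, with $\chi>0$. Its ADM mass is*

$$M=U_0R^3\Big(\sum_iT_i+O(\gamma)\Big), \tag{20}$$

*and*

$$T_1+T_3=T_2=\tfrac12\omega n,\qquad T_1+T_2=T_3+T_4+3T_5+O(\gamma). \tag{21}$$

*The error terms are uniform in $\kappa$ and $\epsilon$.*

*Proof.* We use the standard $L^p$ and Schauder estimates [19]. The constants in the regularity and decay estimates may depend on the parameters.

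*Regularity.* The Neumann series in Lemma 3, and its scalar version for (5), give $\nabla\mathbf a,\nabla\chi\in L^8$. Hence $\tau\in L^4$, and $f\in L^1\cap L^4$ by Lemma 2. It follows that $\nu$ and $W$ are Lipschitz.

Equations (4) and (5) now give $\mathbf a,\chi\in C^{1,\alpha}$, so $f$ is bounded. Then $\nu,W,k\in C^{1,\alpha}$ and $f\in C^\alpha$. All the fields are consequently uniformly $C^{2,\alpha}$ up to the axis, and smooth away from it. The strong maximum principle gives $\chi>0$.

*Decay.* Uniform continuity and square integrability give $a\to0$ and $\chi\to1$ at infinity. Since $f\in L^1\cap L^\infty$, also $\nu$, $W-1$ and $k$ tend to zero. Outside a large ball we have $c_3\kappa^2\chi^2-\omega^2/c_2\ge1$, because $\omega\le C$ and $\kappa\ge\kappa_0$. Testing (4) with an exponential weight shows that $\mathbf a$ decays exponentially. The same argument applies to

$$-\epsilon^2\operatorname{div}\big(W\nabla(1-\chi)\big)+2c_5\chi(1+\chi)(1-\chi)=c_3\kappa^2a^2\chi .$$

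Thus $\tau$ and $f_2$ decay exponentially in local Hölder norms, and $\nabla^j(W-1)=O(r^{-2-j})$ for $j\le2$.

Up to exponentially small terms, $f_1=O(r^{-3})|\nabla\nu|$. A first use of this estimate gives $\nabla\nu=O(r^{-2}\log r)$. A second gives $\nu=-\mathsf m/r+O(r^{-2})$ for some constant $\mathsf m$, with the corresponding expansion of $\nabla\nu$. In particular $f_3=O(r^{-4})$.

*The constraint.* By (6), the tensor $G_{\mu\nu}-\gamma T_{\mu\nu}$ has only a trace-free $(s,z)$ block. By the Bianchi identity and the matter equations, it is divergence-free. These two facts say that $\Theta$ is holomorphic for $s>0$.

On the axis we have $w=w_z=0$, $w_s=W$, $W_s=0$ and $k_z=W_z/W$. Substitution in (7) gives

$$\Theta|_{s=0}=-\tfrac12Wk_s,$$

which is real. By reflection, $\Theta$ extends to an entire function. Since $k\to0$ and $k$ is uniformly $C^{1,\alpha}$, we have $\nabla k\to0$, and hence $\Theta\to0$ at infinity. Liouville's theorem gives $\Theta\equiv0$. This proves (7) and shows that $k_s=0$ on the axis.

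The function $k$ therefore extends evenly in $s$, and repeated Schauder estimates make all the fields smooth. The function $k-\log W$ is even and vanishes on the axis, so it is $s^2$ times a smooth even function. This is the condition for (3) to be smooth on $\mathbb R^4$.

*The mass.* Equation (7) gives $\nabla k=O(r^{-3})$, and so $k=O(r^{-2})$. Scaled interior estimates give the corresponding bounds for higher derivatives. The metric thus agrees with the isotropic Schwarzschild metric of mass parameter $\mathsf m$ up to $O(r^{-2})$. Integrating the first equation in (6), we obtain

$$M=\frac{R\,\mathsf m}{G}=2U_0R^3(T_1+T_2-T_5). \tag{22}$$

Since $k=O(r^{-2})$, the kernels in (9) and the decay of $f_3$ give

$$0=\lim_{s\to\infty}2\pi^2s\,k(s,0)=\int f_3+2\pi\int_{s=0}\log W\,dz .$$

By (8), $\int f_2=2\pi\int_{s=0}(W-1)\,dz$. Adding the two identities and using (8) and (11),

$$\gamma\int(\ell_k+\ell_W)+\int|\nabla\nu|^2=2\pi\int_{s=0}(W-1-\log W)\,dz=O(\gamma^2).$$

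Lemma 1 gives $\int|\nabla\nu|^2=O(\gamma^2)$. Directly from the definition of $\ell$,

$$\int(\ell_k+\ell_W)=-T_1-T_2+T_3+T_4+3T_5+O(\gamma).$$

This proves the second relation in (21), which turns (22) into (20). The first relation follows by testing (4) with $\mathbf a$. ∎

## VII. Results

The coefficient in the mass law is

$$\mathcal C=\inf\left\{\frac{\|\operatorname{curl}\mathbf a\|_2}{\|\mathbf a\|_2}+|\operatorname{supp}\mathbf a|\right\}, \tag{23}$$

where $\mathbf a=a(s,z)\mathbf e_\varphi$ ranges over nonzero Lipschitz fields with compact support away from the axis.

To estimate it, write the volume as $4\pi\varrho^3/3$ and the quotient as $x/\varrho$. Minimizing over dilations gives $\frac43(4\pi)^{1/4}x^{3/4}$. The lowest azimuthal mode of a ball, which such fields approximate, has $x=4.4934\ldots$, the first positive zero of the spherical Bessel function $j_1$. In the other direction, $|a|\max(\cos\varphi,0)$ has the same Rayleigh quotient as $\mathbf a$ and half the volume. The Faber–Krahn inequality then gives $x\ge2^{1/3}\pi$. Hence

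$$7.04<\mathcal C<7.75 .$$

We write $X\asymp Z$ when $X/Z$ lies between two positive absolute constants.

**Theorem.** *There are absolute constants $c,C>0$ with the following property. Let $q,\lambda,m>0$ and $\delta^4<1$, and let*

$$\frac{C}{\min(m,\mu)}\le R\le\frac{c}{\sqrt{GU_0}}. \tag{24}$$

*Then the Einstein equations coupled to (2) have a smooth, horizonless, asymptotically flat solution of the form (3), with these properties.*

*(a) Its mass, particle number and physical frequency $\Omega=\omega/R$ satisfy*

$$M\asymp U_0R^3,\qquad N\asymp U_0R^4,\qquad \Omega\asymp1/R .$$

*(b) A coordinate ball of radius $CR$ contains a fraction at least $c$ of the particles. It also contains a set of volume at least $cR^3$ on which $0<\chi\le C/(\mu R)$.*

*(c) If $mR\to\infty$, $\mu R\to\infty$ and $GU_0R^2\to0$, at arbitrary relative rates, then*

$$\frac{N}{U_0R^4}\to1,\qquad \frac{M}{U_0^{1/4}N^{3/4}}\to\mathcal C,\qquad \frac{\Omega N}{M}\to\frac34,\qquad (T_1,\dots,T_5)\to\mathcal C\left(\tfrac38,\tfrac38,0,0,\tfrac14\right).$$

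*Proof.* Condition (24) ensures that $\kappa\ge\kappa_0$, $\epsilon\le1$ and $\gamma\le\gamma_0$, so Propositions 4 and 5 apply. We have $n=2\omega\int a^2/c_2\ge c$ and $c\le T_2\le\sum_iT_i\le C$. For small $\gamma_0$, (20) gives (a).

The bound $\int_{r<L}a^2\ge c$ gives the first part of (b). Since $a\le K$, it also gives a set of volume at least $c$ in this ball on which $a\ge c$. On that set $\int\chi^2\le C/\kappa^2$, and Chebyshev's inequality completes (b).

For (c), we first note that $\limsup_{\epsilon\to0}E_0(\epsilon)\le\mathcal C$. Take a field $a\ge0$ from (23), with $p=a/(2\|a\|_2^2)$ and the amplitude of $a$ chosen optimally. Take a smooth $\chi$ that vanishes on the support of $a$ and equals $1$ outside a small neighborhood of it. As $\epsilon\to0$, the energy of this state approaches the expression in (23), up to the added volume.

We next prove a lower bound. Let $\mathbf a\in H^1$, $a,p\ge0$ and $0\le\chi\le1$, with $\|\tau_i\|_1\le C$ for $i\ne4$. We claim that

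$$\|\tau_1\|_1+\|\tau_2\|_1+\|\tau_5\|_1\ge\mathcal C\,n^{3/4}-C\kappa^{-1/4}. \tag{25}$$

By density, we may take $a$ Lipschitz with compact support away from the axis. Let $t=\kappa^{-1/3}$ and $\tilde a=(a-t)_+$. Then

$$\|a-\tilde a\|_2^2\le t^2|\{\chi<\tfrac12\}|+4\kappa^{-2}\|\tau_3\|_1\le Ct^2,$$

$$|\operatorname{supp}\tilde a|\le|\{\chi<t\}|+\kappa^{-2}t^{-4}\|\tau_3\|_1\le\|\tau_5\|_1+Ct^2 .$$

In particular, $\tilde n=2\int p\tilde a\ge n-Ct$. If $\tilde n=0$, (25) is immediate. Otherwise, since truncation does not increase $\|\operatorname{curl}\mathbf a\|_2$,

$$\|\tau_1\|_1+\|\tau_2\|_1\ge2\|\operatorname{curl}\tilde{\mathbf a}\|_2\|p\|_2\ge\tilde n\,\frac{\|\operatorname{curl}\tilde{\mathbf a}\|_2}{\|\tilde{\mathbf a}\|_2}.$$

Applying (23) to $\tilde a(\tilde n^{1/4}x)$ proves (25).

We apply (25) to the part of $u_j$ that escapes to infinity. Let $\eta$ be a radial cutoff equal to $1$ for $r\le L'$ and to $0$ for $r\ge2L'$. Replace $a_j$ by $(1-\eta)a_j$, and set $p_j=0$ and $\chi_j=1$ for $r\le L'$. The left side of (25) for this state is at most $\int_{r>L'}|\tau^{(j)}|+C/L'$. Its charge tends to $1-n$ when first $j\to\infty$ and then $L'\to\infty$. With (19), this gives

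$$\|\tau\|_1+\mathcal C(1-n)^{3/4}\le\mathcal C+o(1).$$

Applying (25) also to the solution itself, we obtain

$$\mathcal C\big[n^{3/4}+(1-n)^{3/4}\big]+\|\tau_3\|_1+\|\tau_4\|_1\le\mathcal C+o(1).$$

The bracket exceeds $1$ for $0<n<1$, and $n\ge c$. Hence $n\to1$, $T_3+T_4\to0$ and $\sum_iT_i\to\mathcal C$. The remaining limits follow from (20) and (21). ∎

**Corollary.** *If $m\le c\,M_{Pl}\min(q,\sqrt\lambda)$, there is a star with*

$$M\asymp\frac{\sqrt\lambda\,M_{Pl}^3}{m^2},\qquad \frac{GM}{R}\asymp1,\qquad \frac{M}{M_{\rm frozen}}\asymp\frac{qM_{Pl}}{m}.$$

*Proof.* The hypothesis makes the interval (24) nonempty. We take $R$ at its upper end and substitute $U_0=m^4/2\lambda$. ∎

The new mass scale does not involve $q$ or $\delta$, and no relation between $\lambda$ and $q^2$ is needed. The result therefore covers the light Higgs mode expected in [4], and also a Higgs mode much heavier than the DP.

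For example, $q=\lambda=1$ and $m=0.1$ GeV give $M_{\rm frozen}\approx10^{-18}M_\odot$, whereas $\sqrt\lambda M_{Pl}^3/m^2\approx160\,M_\odot$. The values $q=10^{-15}$, $\lambda=10^{-50}$ and $m=10^{-24}$ eV used in [4] give $qM_{Pl}/m\approx10^{37}$. In that case, however, $U_0$ is so small that a bag heavier than $M_{\rm frozen}$ would exceed the Hubble radius. Both comparisons omit the absolute constants, which we have not evaluated.

## VIII. Observables

The SM field of these stars is $\mathrm{Re}\,A_\mu=-\delta^2\,\mathrm{Re}\,B_\mu$. It consists of an azimuthal electric field and a poloidal magnetic field, a quarter period out of phase, and both decay exponentially. The spherical stars of [4] have no magnetic field.

The time-averaged electric and magnetic energy densities are $e_2$ and $e_1$ multiplied by $\delta^4U_0/[2(1-\delta^4)]$. The electromagnetic energy measured at infinity is therefore

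$$E_{\rm em}=\frac{\delta^4}{2(1-\delta^4)}\,U_0R^3(T_1+T_2)\asymp\frac{\delta^4}{1-\delta^4}\,M$$

throughout the range (24). In the limit (c) of the theorem,

$$E_{\rm em}\simeq\frac38\,\frac{\delta^4}{1-\delta^4}\,M,\qquad \Omega\simeq\frac34\,\mathcal C^{4/3}\left(\frac{U_0}{M}\right)^{1/3},$$

and the energy is shared equally by the two fields. Dividing by the effective bag volume $R^3T_5\simeq M/(4U_0)$ gives the mean energy density

$$\frac{E_{\rm em}}{R^3T_5}\simeq\frac34\,\frac{\delta^4}{1-\delta^4}\,\frac{m^4}{\lambda}.$$

This density is independent of the mass of the star and of the mass of the DP. The frequency lies far below $\mu$, so the mass and frequency of such a star determine $U_0$ instead of $\mu$. As in [4], we have neglected any surrounding plasma.

## IX. Conclusions

With the Higgs mode retained, the $U(1)$-SFDM model has DP stars that solve the complete Einstein equations. They exist uniformly in the thin-wall limit and up to a fixed compactness. Their masses reach the order $\sqrt\lambda M_{Pl}^3/m^2$, so no multiple of $M_{Pl}^2/\mu$ bounds the masses of stars in this model. For large, weakly gravitating stars, the mass, frequency and SM electromagnetic energy follow from the single constant $\mathcal C$.

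The result is a lower bound on the attainable mass, and we have not proved a matching upper bound. We have also not studied dynamical stability. In the limit (c) we have $M\ll\mu N$, which forbids dispersal into free dark photons, but magnetic stars of the free Proca model were found to be unstable in [8]. Finally, the theorem concerns the complex vector field of [4]. A single real DP has no corresponding conserved particle number and can form vortices at large amplitude [20], so it requires a separate analysis.
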